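\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\End}{End}

\title[The upper triangular McCool group]
{Cohomology and Lie algebra of the upper triangular McCool group,
one generator at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P\Sigma_n^+$ be the group of automorphisms of a free group of
rank $n$ generated by conjugations of one basis element by an earlier
one. Cohen, Pakianathan, Vershinin and Wu determined its integral
cohomology ring and the Lie algebra of its descending central series.
A short proof of their theorem is given. The group is built by
adjoining one generator at a time, each required only to commute with
a retract of the preceding group. The Mayer--Vietoris sequence then
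yields a basis and a complete set of relations in cohomology at once.
The Lie algebra is read off from the action on power series.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group with basis $x_1,\dots,x_n$. For $i\ne j$,
define an automorphism $\chi_{i,j}$ of $F_n$ by
\[
\chi_{i,j}(x_k)=
\begin{cases}
x_j^{-1}x_ix_j & \text{if $k=i$,}\\
x_k & \text{if $k\ne i$.}
\end{cases}
\]
These automorphisms generate the group $P\Sigma_n$ studied by
J~McCool \cite{mc}. Those with $j<i$ generate the upper triangular
McCool group $P\Sigma_n^+$, abbreviated here to $G_n$. From now on
the symbol $\chi_{i,j}$ is used only for $j<i$. Automorphisms are
composed as functions, $[g,h]=g^{-1}h^{-1}gh$, and cohomology has
integer coefficients. The descending central series $\Gamma^dG$ of a
group $G$ gives a Lie algebra
$gr^*(G)=\bigoplus_{d\ge1}\Gamma^dG/\Gamma^{d+1}G$ over $\Z$, which is
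generated by $gr^1(G)=H_1(G)$.

The aim of this note is an elementary computation of $H^*(G_n)$ and
$gr^*(G_n)$. Both were found by F~Cohen, J~Pakianathan, V~Vershinin
and J~Wu \cite[Theorem~1.4]{cpvw}. Their proof starts from McCool's
relations. It obtains the Lie algebra from the theorem of T~Kohno
\cite{k} and of M~Falk and R~Randell \cite{fr} on split extensions,
and the cohomology groups from a spectral sequence. Cup products take
a separate calculation with a torus and a sign-changing automorphism.
D~Cohen \cite{dc} later treated the cohomology rings of all
almost-direct products of free groups, using Fox calculus, the
Leray--Hirsch theorem and Gr\"obner bases. For the larger group
$P\Sigma_n$, see C~Jensen, J~McCammond and J~Meier \cite{jmm} and
J~Griffin \cite{gr}.

The proof below divides the passage from $G_{n-1}$ to $G_n$ into
smaller steps. Regard $G_{n-1}$ as a subgroup of $G_n$ fixing $x_n$,
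and let $G_{n,j}$ be the subgroup generated by $G_{n-1}$ and
$\chi_{n,1},\dots,\chi_{n,j}$. Thus $G_1$ is trivial and
\[
G_{n-1}=G_{n,0}\subset G_{n,1}\subset\cdots\subset G_{n,n-1}=G_n .
\]
The first theorem describes a single step. It is proved in
Section~\ref{sec:step}.

\begin{thm}\label{thm:step}
For $1\le j<n$, let $B_{n,j}$ be the subgroup of $G_{n,j-1}$
generated by
\[
\chi_{s,t}\quad(t<s<n,\ s\ne j)
\qquad\text{and}\qquad
\chi_{n,t}\,\chi_{j,t}\quad(t<j).
\]
\begin{enumerate}
\item The group $G_{n,j}$ is obtained from $G_{n,j-1}$ by adjoining
the generator $\chi_{n,j}$, subject only to the condition that it
commute with $B_{n,j}$. That is,
\[
G_{n,j}=G_{n,j-1}*_{B_{n,j}}(B_{n,j}\times\Z),
\qquad \Z=\langle\chi_{n,j}\rangle .
\]
\item There is a retraction $\pi\colon G_n\to G_{n-1}$ which kills
every $\chi_{n,k}$, and it maps $B_{n,j}$ isomorphically onto
$G_{n-1}$.
\end{enumerate}
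\end{thm}

By part (1) and induction, $G_n$ has the defining relations
\begin{equation}\label{eq:rels}
[\chi_{i,j},\chi_{s,t}]=1\quad(s<i,\ s\ne j),\qquad
[\chi_{i,j},\chi_{i,k}\chi_{j,k}]=1\quad(k<j<i),
\end{equation}
and each intermediate group is likewise defined by commutators. So the
first homology of each of these groups is free abelian on the given
generators. Their classes are also written $\chi_{i,j}$, and
$\chi_{i,j}^*$ denotes the dual basis of $H^1$. The theorem of
\cite{cpvw} can now be stated.

\begin{thm}\label{thm:main}
The group $G_n=P\Sigma_n^+$ has the following properties.
\begin{enumerate}
\item Each $H^q(G_n)$ is free abelian of finite rank. The monomials
\[
\chi^*_{i_1,j_1}\cdots\chi^*_{i_q,j_q},\qquad
2\le i_1<\cdots<i_q\le n,\quad 1\le j_t<i_t,
\]
form a basis.
\item As a graded-commutative ring, $H^*(G_n)$ has generators
$\chi^*_{i,j}$ and defining relations
\[
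(\chi^*_{i,j})^2=0\quad(j<i),\qquad
\chi^*_{i,j}\,(\chi^*_{i,k}-\chi^*_{j,k})=0\quad(k<j<i).
\]
\item For each $i$, the classes $\chi_{i,1},\dots,\chi_{i,i-1}$ freely
generate a Lie subalgebra $L[\chi_{i,1},\dots,\chi_{i,i-1}]$ of
$gr^*(G_n)$, and as graded abelian groups
\[
gr^*(G_n)=\bigoplus_{2\le i\le n}L[\chi_{i,1},\dots,\chi_{i,i-1}].
\]
\item The Lie algebra $gr^*(G_n)$ has generators $\chi_{i,j}$ and
defining relations
\begin{enumerate}
\item[(a)] $[\chi_{i,j},\chi_{s,t}]=0$ for
$\{i,j\}\cap\{s,t\}=\emptyset$,
\item[(b)] $[\chi_{i,j},\chi_{s,j}]=0$ for $j<i$ and $j<s$,
\item[(c)] $[\chi_{i,j},\chi_{i,k}+\chi_{j,k}]=0$ for $k<j<i$.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof quotes three textbook facts.
\begin{itemize}
\item (Mayer--Vietoris; \cite[II.7, VII.9]{br}) If $B$ is a common
subgroup of $G$ and $K$, there is a long exact sequence
\[
\cdots\to H^q(G*_BK)\to H^q(G)\oplus H^q(K)\to H^q(B)\to\cdots
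\]
whose displayed maps are the pair of restrictions and the difference
of restrictions.
\item (K\"unneth) $H^*(B\times\Z)=H^*(B)\otimes\Lambda[a]$, where
$\Lambda[a]=H^*(\Z)$ is the exterior algebra on one class of degree
one.
\item (Witt; \cite[Part~I, IV.4]{se}) The free Lie algebra over $\Z$
on a set embeds in the free associative ring on that set.
\end{itemize}
It needs no spectral sequence or Leray--Hirsch theorem, and no cup
product has to be evaluated. McCool's presentation, the
Kohno--Falk--Randell theorem and the Magnus--Witt description of
$gr^*(F_n)$ are not used either.

\medskip
\noindent{\bf Remark 1.}
The relations in cohomology can be seen directly in
Theorem~\ref{thm:step}. The differences $\chi^*_{n,k}-\chi^*_{j,k}$
vanish on $B_{n,j}$, and the new class $\chi^*_{n,j}$ annihilates
exactly those old classes which vanish there. For example,
$G_{3,1}=\langle\chi_{2,1},\chi_{3,1}\rangle$ is $\Z^2$, and $G_3$ is
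obtained by making $\chi_{3,2}$ commute with the diagonal. This gives
the relation $\chi^*_{3,2}(\chi^*_{3,1}-\chi^*_{2,1})=0$.

\medskip
\noindent{\bf Remark 2.}
The decomposition $G_n=F_{n-1}\rtimes G_{n-1}$ which opens
Section~\ref{sec:step} is in \cite{cpvw}; see also V~Bardakov
\cite{ba} and J~Darn\'e \cite{da}. Adjoining a commuting generator and
applying Mayer--Vietoris is a familiar method for right-angled Artin
groups, as in K~Lorensen \cite{lo}. Arguments like
Lemma~\ref{lem:mv} are used for pro-$p$ groups by C~Quadrelli,
I~Snopce and M~Vannacci \cite{qsv}. The point added here is that the
method applies to $G_n$ once the retracts $B_{n,j}$ are used in place
of subgroups generated by sets of standard generators.

\medskip
\noindent{\bf Remark 3.}
The map $J$ of Lemma~\ref{lem:J} is the Johnson homomorphism, a
construction which goes back to W~Magnus \cite{ma}, S~Andreadakis
\cite{an} and D~Johnson \cite{jo}. Its values on $gr^*(G_n)$ and its
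injectivity are due to F~Cohen, A~Heap and A~Pettet \cite{chp}; see
also \cite{da}. Those papers first decompose $gr^*(G_n)$ by the
Kohno--Falk--Randell theorem. Here the order is reversed, and the
values of $J$ prove the decomposition. That the relations (a)--(c) are
defining is also recorded by A~Ibrahim \cite{ib}.

\section{On adjoining a commuting element}

This section treats one step of the construction for an arbitrary
group. Let $B$ be a subgroup of $G$, and put $G'=G*_B(B\times\Z)$ with
$z$ a generator of $\Z$. Let $r\colon G'\to G$ be the retraction which
kills $z$. Let $a\in H^1(G')$ be the homomorphism which is $1$ on $z$
and $0$ on $G$. Since $a$ is pulled back from $\Z$, its square is
zero.

\begin{lem}\label{lem:mv}
Suppose that restriction $H^*(G)\to H^*(B)$ is onto, with kernel $I$.
Then the ring homomorphism
\[
H^*(G)\otimes\Lambda[a]\to H^*(G'),\qquad
u+va\mapsto r^*u+(r^*v)a,
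\]
is onto, with kernel $Ia$.
\end{lem}

\begin{proof}
By hypothesis the Mayer--Vietoris sequence breaks into short exact
sequences. So $H^*(G')$ is identified with the pairs of classes on $G$
and $B\times\Z$ which agree on $B$. By the K\"unneth formula these are
the pairs
\[
(u,\ u|_B+wa),\qquad u\in H^*(G),\quad w\in H^*(B),
\]
with $u$ and $w$ uniquely determined. The map $r$ is the identity on
$G$ and is the projection onto $B$ on $B\times\Z$. Hence
$r^*u+(r^*v)a$ is the pair $(u,\ u|_B+(v|_B)a)$. Every pair has this
form, and this pair is zero exactly when $u=0$ and $v\in I$.
\end{proof}

\section{On leading terms of automorphisms}

This section constructs the representation which detects
$gr^*(G_n)$. Let $T=\Z\langle X_1,\dots,X_n\rangle$ be the free
associative ring. For $u\in T$, let $D_i(u)$ be the derivation of $T$
which sends $X_i$ to $[X_i,u]=X_iu-uX_i$ and kills the other
variables.

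\begin{lem}\label{lem:J}
There is a homomorphism of Lie algebras
$J\colon gr^*(G_n)\to\End_\Z(T)$ with $J(\chi_{i,j})=D_i(X_j)$.
\end{lem}

\begin{proof}
Let $\widehat T$ be the ring of noncommutative power series in the
$X_k$, and define $\mu\colon F_n\to\widehat T^\times$ by
$\mu(x_k)=1+X_k$. Let $g\in G_n$ act on $\widehat T$ by the
substitution $X_k\mapsto\mu(g(x_k))-1$. This takes $\mu(w)$ to
$\mu(g(w))$ for every $w\in F_n$, so it is a group action.

Let $E_d$ be the set of additive maps $f\colon\widehat T\to\widehat T$
with $f(\widehat T_{\ge m})\subset\widehat T_{\ge m+d}$ for all $m$.
For $f\in E_d$, let $\sigma_d(f)\in\End_\Z(T)$ send a homogeneous
element $u$ of degree $m$ to the component of $f(u)$ of degree $m+d$.
Then $\sigma_d$ is additive and kills $E_{d+1}$, and
$\sigma_{c+d}(ff')=\sigma_c(f)\sigma_d(f')$ for $f\in E_c$,
$f'\in E_d$. Every element of $G_n$ acts by a map in $E_0$. The
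element $\chi_{i,j}$ fixes all variables except $X_i$, which it sends
to
\[
(1+X_j)^{-1}X_i(1+X_j)=X_i+[X_i,X_j]+(\text{terms of degree}\ge3).
\]
So $\chi_{i,j}-1\in E_1$ and $\sigma_1(\chi_{i,j}-1)=D_i(X_j)$.

Put $N_d=\{g\in G_n: g-1\in E_d\}$, and consider the identities of
operators
\begin{align*}
gh^{-1}-1&=\bigl((g-1)-(h-1)\bigr)h^{-1},\\
g^{-1}h^{-1}gh-1&=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr).
\end{align*}
By the first, $N_d$ is a subgroup. Thus $N_1=G_n$, and $\sigma_0(g)=1$
for all $g$. The same identity now shows that
$g\mapsto\sigma_d(g-1)$ is a homomorphism on $N_d$, and it vanishes on
$N_{d+1}$. By the second identity, $[N_c,N_d]\subset N_{c+d}$ and these
homomorphisms take commutators to brackets. Hence
$\Gamma^dG_n\subset N_d$, and the maps $g\mapsto\sigma_d(g-1)$ on
$\Gamma^dG_n/\Gamma^{d+1}G_n$ define $J$.
\end{proof}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

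For $w\in F_{n-1}$, let $c(w)$ be the automorphism of $F_n$ which
fixes $F_{n-1}$ pointwise and sends $x_n$ to $w^{-1}x_nw$. Then
$c(x_k)=\chi_{n,k}$, and evaluation on the basis gives
\[
c(v)c(w)=c(vw),\qquad \phi\,c(w)\,\phi^{-1}=c(\phi(w))
\quad\text{for }\phi\in G_{n-1}.
\]
Also $c(w)\phi$ fixes $x_n$ only if $w=1$. So
$(w,\phi)\mapsto c(w)\phi$ is an isomorphism
$F_{n-1}\rtimes G_{n-1}\to G_n$. Identify these groups, so that $x_k$
stands for $\chi_{n,k}$, and let $\pi$ be the projection to
$G_{n-1}$. Each $\chi_{s,t}^{\pm1}$ preserves
$F_j=\langle x_1,\dots,x_j\rangle$, because $t<s$. Therefore
$G_{n,j}=F_j\rtimes G_{n-1}$.

This semidirect product is the quotient of $F_j*G_{n-1}$ by the
relations
\[
\chi_{s,t}\,x_k\,\chi_{s,t}^{-1}=\chi_{s,t}(x_k),
\qquad k\le j,\quad t<s<n .
\]
Those with $k<j$ do not involve $x_j$, and they define $G_{n,j-1}$.
Those with $k=j$ are of two kinds.
\begin{itemize}
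\item If $s\ne j$, the relation says that $x_j$ commutes with
$\chi_{s,t}$.
\item If $s=j$, it reads
$\chi_{j,t}\,x_j\,\chi_{j,t}^{-1}=x_t^{-1}x_jx_t$, which says that
$x_j$ commutes with $x_t\chi_{j,t}$.
\end{itemize}
These elements are the generators of $B_{n,j}$, so (1) holds.

The map $\pi$ takes the generators of $B_{n,j}$ onto those of
$G_{n-1}$. An element of $B_{n,j}\cap\ker\pi$ lies in $F_{j-1}$ and
commutes with $x_j$ in the free group $F_j$, so it is trivial. This
proves (2). \qed

\section{Proof of Theorem \ref{thm:main}}

\noindent{\bf The cohomology ring.}
Fix $n\ge2$ and put $R=H^*(G_{n-1})$. Since $\pi$ is a retraction,
$\pi^*$ makes $R$ a subring of each $H^*(G_{n,j})$. The following two
assertions are proved by induction on $j$, for $0\le j\le n-1$.
\begin{enumerate}
\item[(i)] $H^*(G_{n,j})$ is a free $R$-module with basis
$1,\chi^*_{n,1},\dots,\chi^*_{n,j}$.
\item[(ii)] As a ring, $H^*(G_{n,j})$ is the quotient of
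$R\otimes\Lambda[\chi^*_{n,1},\dots,\chi^*_{n,j}]$ by the relations
$\chi^*_{n,l}(\chi^*_{n,k}-\chi^*_{l,k})=0$ for $k<l\le j$.
\end{enumerate}
Both are clear for $j=0$. For $j\ge1$, write $G=G_{n,j-1}$ and
$B=B_{n,j}$, and let $I$ be the kernel of the restriction
$H^*(G)\to H^*(B)$. By Theorem~\ref{thm:step}(2), restriction maps $R$
isomorphically onto $H^*(B)$. So it is onto, and $R\cap I=0$.

The homomorphisms $\chi^*_{n,k}-\chi^*_{j,k}$, $k<j$, vanish on every
generator of $B$. Hence the ideal $I'$ which they generate in $H^*(G)$
lies in $I$. By induction $H^*(G)$ is generated over $R$ by the
$\chi^*_{n,k}$ with $k<j$, and modulo $I'$ these equal the elements
$\chi^*_{j,k}$ of $R$. So $H^*(G)=R+I'$. Since $R\cap I=0$, it follows
that
\[
I=I'\qquad\text{and}\qquad H^*(G)=R\oplus I .
\]
By Theorem~\ref{thm:step}(1), Lemma~\ref{lem:mv} applies with
$G'=G_{n,j}$ and $a=\chi^*_{n,j}$. The map $r^*$ is the identity on
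$R$, since $\pi r=\pi$, and it takes each $\chi^*_{n,k}$, $k<j$, to the
class of the same name. The lemma gives
\[
H^*(G_{n,j})=\bigl(H^*(G)\otimes\Lambda[a]\bigr)/Ia=H^*(G)\oplus Ra,
\]
where $Ra$ is free of rank one over $R$, and the ideal $Ia$ is
generated by the products $a(\chi^*_{n,k}-\chi^*_{j,k})$, $k<j$. This
proves (i) and (ii). The case $j=n-1$ gives parts (1) and (2) of the
theorem by induction on $n$, starting from $H^*(G_1)=\Z$.

\medskip
\noindent{\bf The Lie algebra.}
Let $\mathfrak g$ be the Lie algebra over $\Z$ with generators
$y_{i,j}$, $1\le j<i\le n$, and relations (a)--(c) with $y$ in place
of $\chi$. Up to antisymmetry, (a) and (b) together say that
$[y_{i,j},y_{s,t}]=0$ for $s<i$ and $s\ne j$. So by \eqref{eq:rels}
there is a homomorphism $p\colon\mathfrak g\to gr^*(G_n)$ with
$p(y_{i,j})=\chi_{i,j}$. It is onto, since $gr^*(G_n)$ is generated in
degree one.

Let $L_i$ be the free Lie algebra on $X_1,\dots,X_{i-1}$, embedded in
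$T$ by Witt's theorem. Define a Lie homomorphism
$e_i\colon L_i\to\mathfrak g$ by $e_i(X_j)=y_{i,j}$, and let $e$ be the
sum of the $e_i$:
\[
\bigoplus_{2\le i\le n}L_i\ \xrightarrow{\ e\ }\ \mathfrak g\
\xrightarrow{\ p\ }\ gr^*(G_n).
\]
It suffices to show that $e$ is onto and $pe$ is injective. Then both
$e$ and $p$ are bijective, which gives parts (3) and (4).

Put $M_i=e_i(L_i)$ and let $s<i$. The relations give
\[
[y_{s,t},y_{i,j}]=
\begin{cases}
0&\text{if $s\ne j$,}\\
[y_{i,j},y_{i,t}]&\text{if $s=j$.}
\end{cases}
\]
So the derivation $[y_{s,t},-]$ preserves $M_i$. The normalizer of
$M_i$ is a subalgebra, and hence $[M_s,M_i]\subset M_i$. Thus
$\sum_iM_i$ is a subalgebra which contains all the generators of
$\mathfrak g$, and $e$ is onto.

For $u,v\in L_i$, the derivations $D_i(u)$ and $D_i(v)$ kill $L_i$.
Their bracket therefore sends $X_i$ to
\[
[[X_i,u],v]-[[X_i,v],u]=[X_i,[u,v]],
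\]
and it kills the other variables. So $D_i$ is a Lie homomorphism on
$L_i$. By Lemma~\ref{lem:J} it agrees with $Jpe_i$ on generators, and
hence on all of $L_i$. Now suppose that $\sum_ipe_i(u_i)=0$ with
$u_i\in L_i$. Apply $J$ and evaluate on $X_i$ to obtain
\[
X_iu_i-u_iX_i=0 .
\]
The element $u_i$ has no constant term and does not involve $X_i$.
Thus every monomial of $X_iu_i$ begins with $X_i$, while no monomial
of $u_iX_i$ does. Hence $u_i=0$ for all $i$, and $pe$ is injective.
\qed

\section{Problems}

\begin{enumerate}
\item Which sets of standard generators of $P\Sigma_n$ generate a
group that can be built from the trivial group by repeatedly adjoining
an element which commutes with a retract? Lemma~\ref{lem:mv} applies
at each step of such a construction.
\item Can the ring $H^*(P\Sigma_n)$ of \cite{jmm} be computed by
equally elementary means?
\end{enumerate}

\end{document}
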